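\documentclass[10pt,a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title{Sharp Pl\"ucker--Clebsch inequalities in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Ps^r$ be a smooth nondegenerate complex variety of dimension $n\geq 2$, degree $d$ and sectional genus $g$, with $r\geq 2n+1$ and with $\delta_X$ apparent double points. We show that $\delta_X\leq\binom{d-n}{2}-g$, answering a question of Ciliberto and Di Gennaro. Apart from finitely many families, all dimensions taken together, $g$ may be replaced by $\frac{n+1}{2}g$, and then equality characterizes rational scrolls and $\Ps^1\times Q^{n-1}$. For fixed $n$ and $d\to\infty$, the best coefficient of $g$ tends to $n$.
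\end{abstract}

\maketitle

\section{Introduction.}

Throughout the paper $X\subset\Ps^r$ is a smooth, irreducible, nondegenerate complex projective variety of dimension $n$, degree $d$ and sectional genus $g$, with $r\geq 2n+1$. We denote by $\delta_X$ the number of double points that $X$ acquires under a general projection to $\Ps^{2n}$. For curves, the Pl\"ucker--Clebsch formula gives $\delta_X=\binom{d-1}{2}-g$. From now on $n\geq 2$.

For a surface $S$, Ciliberto and Di Gennaro proved that $\delta_S\leq\binom{d-2}{2}-\frac g2$ (\cite{CD}, Theorems 1.1 and 4.1). They asked whether $\delta_X\leq\binom{d-n}{2}-g$ in every dimension, and verified this in special cases, such as surfaces with $p_a\leq 0$ (\cite{CD}, Remark 3.5). In \S\ref{proof} we show that the answer is affirmative.

\begin{theorem}\label{A}
One has $\delta_X\leq\binom{d-n}{2}-g$. Equality holds exactly for rational scrolls.
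\end{theorem}

This leads to the problem of finding the best coefficient of $g$. The answer for varieties of large degree, obtained in \S\ref{large}, is the following.

\begin{theorem}\label{B}
Fix $n\geq 2$ and $\epsilon>0$. If $d$ is large enough in terms of $n$ and $\epsilon$, then
$$\delta_X\leq\binom{d-n}{2}-(n-\epsilon)g.$$
There are varieties with $d$ and $g$ arbitrarily large and $\delta_X=\binom{d-n}{2}-ng$.
\end{theorem}

Thus for surfaces the coefficient $\frac12$ of \cite{CD} becomes $1$ in every degree, and $2-\epsilon$ in large degree, where $2$ cannot be increased. When $d$ is comparable with $n$ the best coefficient is smaller. We determine it, for all large $n$, in \S\ref{uniform}. Here $Q^{n-1}\subset\Ps^n$ is a smooth quadric.

\begin{theorem}\label{C}
There is a constant $d_0$, independent of $n$ and $r$, such that if $d\geq d_0$ (in particular, for every $X$ of dimension $n\geq d_0$) then
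\begin{equation}\label{eq:opt}
\delta_X\leq\binom{d-n}{2}-\frac{n+1}{2}\,g.
\end{equation}
In this range equality holds exactly for rational scrolls and for the Segre product $\Ps^1\times Q^{n-1}\subset\Ps^{2n+1}$.
\end{theorem}

Since $r\leq d+n-1$ and $n\leq d-2$, the varieties with $d<d_0$ form finitely many families. We do not compute $d_0$, and we do not know whether any of them violates \eqref{eq:opt}.

The approach suggested in \cite{CD} goes through the number $v_X$ of pinch points of a general projection to $\Ps^{2n-1}$. Lower bounds for $v_X$ which are linear in $r$ can be found in \cite{CD}, Lemma 4.4, and in \cite{CP,HR}. However the bound $v_X\geq 2(d-n)$ which one would need is false (see Remark \ref{facts}, $(iv)$). We use instead that the numbers of apparent double points of the linear sections of $X$ form a log-concave sequence. This may be seen as a case of the log-concavity of the Schubert coefficients of an irreducible family of lines, due to Coskun and Ross \cite{CR}. We give a direct proof, since we also need a version for inner projections of surfaces. For surfaces it is close to Kulikov's use of the Hodge index theorem on fibre products of coverings of the plane \cite{Ku}.

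\section{Proof of Theorem \ref{A}}\label{proof}

Let $H$ be the hyperplane class and $X_j$ a general linear section of dimension $j$. Put $C=X_1$, $S=X_2$ and
$$\delta_0=\binom d2,\quad \delta_j=\delta_{X_j},\quad u_j=\delta_{j-1}-\delta_j\quad(1\leq j\leq n),\qquad \gamma_X=\binom{d-n}{2}-\delta_X.$$

\begin{remark}\label{facts}
$(i)$ Write $c(\mathcal T_X)^{-1}=\sum s_i$. By the double point formula (\cite{Fulton}, Theorem 9.3),
\begin{equation}\label{eq:dp}
2\delta_j=d^2-\sum_{i=0}^j\binom{n+j+1}{j-i}H^{n-i}s_i.
\end{equation}
In particular
\begin{equation}\label{eq:u12}
u_1=d+g-1,\qquad u_2=(K_S+H)^2+2d-6\chi(\Oc_S).
\end{equation}
Since $\gamma_X=\sum_{j=1}^n(u_j-d+j)$, we have
\begin{equation}\label{eq:gamma}
\gamma_X=g+\sum_{j=2}^n u_j-\frac{(n-1)(2d-n-2)}{2}=ng+\binom n2+\sum_{j=2}^n(u_j-u_1).
\end{equation}
If $\mathcal N_X$ is the normal bundle, then $2u_j=c_j(\mathcal N_X(-1))H^{n-j}\geq 0$, and $2u_n=v_X$. Moreover $\delta_X=0$ if and only if $\dim{\rm Sec}(X)\leq 2n$ (\cite{CD}, Proposition 3.4 and Remark 3.3).

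$(ii)$ As $C$ spans at least a $\Ps^{n+2}$, Castelnuovo's bound gives
\begin{equation}\label{eq:cast}
g\leq\sum_{i\geq 1}\max\{0,\,d-1-i(n+1)\}\leq\frac{(d-n/2)^2}{2(n+1)}.
\end{equation}
For the second inequality, bound the sum of a convex function by its integral over $[\frac12,\infty)$.

$(iii)$ A \emph{scroll} is a $\Ps^{n-1}$--bundle over a curve with linearly embedded fibres. For a scroll $\gamma_X=\binom{n+1}{2}g$ (\cite{CD}, Remark 3.1). If $X$ is neither a scroll nor the Veronese surface, then $K_X+(n-1)H$ is spanned (\cite{SVDV}, Theorem (0.1)), hence so is $K_S+H$.

$(iv)$ Let $P$ be a $\Ps^n$--bundle over a curve of genus $q$, with fibre $F$, tautological class $H$ and $H^{n+1}=s$. Assume that $X$, polarized by $H$, is a divisor in $P$ of numerical class $kH+(d-ks)F$. The relative Euler sequence gives
$$c(\mathcal N_X(-1))=\frac{(1+X-H)(1+sF)}{1-H+(2-2q)F}.$$
Expanding with $F^2=0$, we find
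\begin{equation}\label{eq:div}
u_1=kd-s\binom k2+(q-1)k,\qquad u_j-u_1=s\binom k2+(q-1)(j-1)k^2\quad(j\geq 2).
\end{equation}
For example, let $X\subset\Ps^1\times\Ps^n\subset\Ps^{2n+1}$ be a smooth divisor of bidegree $(a,k)$, with $a\geq 0$ and $k\geq 2$. Then $d=a+nk$ and
\begin{equation}\label{eq:ex}
g=(k-1)(d-1)-(n+1)\binom k2,\qquad \gamma_X=ng+\frac{n-1}{2}(k-1)(k-n).
\end{equation}
The case $k=n$ proves the last assertion of Theorem \ref{B}. The case $(a,k)=(0,2)$ is $\Ps^1\times Q^{n-1}$, for which $d=2n$, $g=n-2$, $\gamma_X=\frac{n+1}{2}g$ and $v_X=4$. So $0<v_X<2(d-n)$ when $n\geq 3$.
\end{remark}

First we dispose of the varieties of small degree.

\begin{lemma}\label{small}
If $X$ is a scroll or $d\leq 2n$, then \eqref{eq:opt} holds, with equality exactly for rational scrolls and $\Ps^1\times Q^{n-1}$. In particular Theorem \ref{A} holds for $X$.
\end{lemma}

\begin{proof}
For scrolls use Remark \ref{facts}, $(iii)$. Let $d\leq 2n$. We may assume $X$ linearly normal. Ionescu \cite{Io} classified the linearly normal manifolds with $d\leq r$. Those in his list with $d\leq 2n<r$ are rational scrolls, $\Ps^1\times Q^{n-1}$, the flag threefold $\Ps(\mathcal T_{\Ps^2})\subset\Ps^7$, $\Ps^2\times\Ps^3\subset\Ps^{11}$, and Fano manifolds with $b_2=1$. The third and the fourth are secant defective, with $(n,g,\gamma_X)=(3,1,3)$ and $(5,3,10)$, so \eqref{eq:opt} is strict for them.

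Let $X$ be Fano with $b_2=1$. If $H$ does not generate ${\rm Pic}(X)$, then $2^n\leq d\leq 2n$. So $X$ is the Veronese surface, with $g=0$ and $\gamma_X=1$. If $H$ generates, then $d$ divides $2g-2$, while $g\leq d-n-2<d/2$ by \eqref{eq:cast}. Hence $g=1$ and $n+3\leq d\leq 2n$, so $d\geq 6$. But del Pezzo manifolds with Picard group $\mathbb ZH$ have degree at most $5$, by Fujita's classification (see \cite{Io}, Theorem B).
\end{proof}

So we may work under the assumption
\begin{equation}\tag{$*$}
X\ \text{is not a scroll and}\ d\geq 2n+1.
\end{equation}
Then $K_S+H$ is nef, and the following standard lemma (compare \cite{Ha}) yields
\begin{equation}\label{eq:hart}
g\geq 1,\qquad d\leq 4g+5.
\end{equation}

\begin{lemma}\label{nef}
Let $H$ be a nef and big divisor on a smooth projective surface $T$, with $K_T+H$ nef, and put $2p-2=(K_T+H)H$. Then $p\geq 1$, $H^2\leq 4p+5$ and $h^0(K_T+H)>0$.
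\end{lemma}

\begin{proof}
Clearly $p\geq1$, and $h^0(K_T+H)=\chi(\Oc_T)+p-1$ by Kawamata--Viehweg vanishing. If $\kappa(T)\geq 0$, then $0<H^2\leq 2p-2$ and $\chi(\Oc_T)\geq 0$, and we are done. Otherwise use
$$0\leq(K_T+H)^2=K_T^2+4p-4-H^2.$$
If $T$ is rational, $K_T^2\leq 9$ and $\chi(\Oc_T)=1$. If $T$ is ruled with irregularity $q>0$, then $K_T^2\leq 8(1-q)$. Hence $H^2\leq 4p-4$ and $p>2q-1$, so $h^0(K_T+H)=p-q>0$.
\end{proof}

Our main tool is the following.

\begin{proposition}\label{lc}
$(i)$ One has $\delta_j^2\geq\delta_{j-1}\delta_{j+1}$ for $1\leq j\leq n-1$.

$(ii)$ Let $\phi$ be a finite morphism from a smooth projective surface to a projective space, birational onto its image of degree $d\geq 2$. Define $\delta_0,\delta_1,\delta_2$ by \eqref{eq:dp}, with $H=\phi^*\Oc(1)$. Then again $\delta_1^2\geq\delta_0\delta_2$.

$(iii)$ One has $u_j^2\geq u_{j-1}u_{j+1}$ for $2\leq j\leq n-1$.
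\end{proposition}

\begin{proof}
We treat $(i)$ and $(ii)$ together, writing $X$ also for the surface in $(ii)$. Let $\pi:X\to\Ps^n$ be a general projection. It is finite, and its monodromy is the full symmetric group, by the uniform position theorem applied to a general curve section (\cite{ACGH}, Ch.~III, \S1). Let $Z$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $E$ and projections $p_1,p_2$. Put $H_i=p_i^*H$ and $D=H_1-E$.

The diagonal of $\Ps^n\times\Ps^n$ is the zero scheme of a section of $\Oc(1)\boxtimes\mathcal T_{\Ps^n}(-1)$. Pull it back to $Z$ and divide by the equation of $E$. We get a section of the rank $n$ bundle $p_2^*\pi^*(\mathcal T_{\Ps^n}(-1))\otimes\Oc(D)$, with zero scheme $\Sigma$. Off $E$, this scheme is $X\times_{\Ps^n}X$ minus the diagonal. The set $\Sigma\cap E$ consists of the tangent directions killed by $d\pi$. Since $\pi$ is finite, by generic smoothness the locus where $d\pi$ has corank at least $i$ has dimension at most $n-i$. So $\dim(\Sigma\cap E)\leq n-1$.

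Each component of $\Sigma$ has dimension at least $n$. Hence it has dimension $n$, dominates $\Ps^n$ and is generically reduced. By double transitivity of the monodromy, $\Sigma$ is irreducible. Its class is $\sum_{i=0}^nH_2^iD^{n-i}$. As $H_2^{n+1}=0$ and $H_1|_E=H_2|_E$, we obtain
$$D^jH_2^{n-j}\Sigma=H_2^{n-j}\sum_{i=0}^{n+j}H_2^iD^{n+j-i}=d^2+\sum_{l\geq 1}\binom{n+j+1}{l+1}H_2^{2n-l}(-E)^l.$$
The terms with $l<n$ vanish, and $H_2^{n-i}(-E)^{n+i}=-H^{n-i}s_i$. Therefore, by \eqref{eq:dp},
$$D^jH_2^{n-j}\Sigma=2\delta_j\qquad(0\leq j\leq n).$$
Now $(ii)$ is the Hodge index theorem on a resolution of $\Sigma$, because $\delta_0>0$.

In case $(i)$, choose coordinates with $\pi=(z_0:\dots:z_n)$. On $\Sigma$ we have $\pi p_1=\pi p_2$, which identifies $\Oc(H_1)$ with $\Oc(H_2)$. Since $X$ is embedded, the sections $p_1^*z_i-p_2^*z_i$ cut out on $\Sigma$ the preimage of the diagonal, as a scheme. So they generate $\Oc_\Sigma(D)$. Thus $D$ and $H_2$ are nef on $\Sigma$, and $(i)$ is the Khovanskii--Teissier inequality (\cite{La}, Example 1.6.4).

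For $(iii)$, apply the same inequality on the $\Ps^n$--bundle $\{(x,y):y\in T_xX\}\subset X\times\Ps^r$. If $\xi$ is the hyperplane class of the second factor, on this bundle $\xi^{n+j}H^{n-j}=c_j(\mathcal N_X(-1))H^{n-j}=2u_j$.
\end{proof}

The sequence $\delta_j$ is nonnegative and nonincreasing, and $\delta_1>0$. So $(i)$ implies
\begin{equation}\label{eq:geom}
\delta_n\leq\delta_0\Bigl(1-\frac{u_1}{\delta_0}\Bigr)^n,\qquad \delta_n\leq\delta_1\Bigl(1-\frac{u_2}{\delta_1}\Bigr)^{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Assume $(*)$ and put $b=\binom{d-n}{2}-g$. We must prove $\delta_n<b$. Note that $\delta_1-b=\frac12(n-1)(2d-n-2)$.

First suppose $2g-2<d$. Then $K_SH<0$, so $\chi(\Oc_S)\leq 1$, and $u_2\geq 2d-6$ by \eqref{eq:u12}. Since $g\geq 1$, we have $\delta_1\leq d(d-3)/2$. Hence \eqref{eq:geom} gives
$$\delta_n\leq\delta_1(1-4/d)^{n-1}.$$
Put $y=d-4$ and $z=n-2$, so that $y>2z\geq 0$. As $\Oc_C(1)$ is nonspecial, $g\leq d-n-2$, whence $2b>(y-z)(y-z+1)$. Moreover $(y+2z)(y-z)\geq y^2$ and $y-z+1\geq(y+2)/2$. Therefore
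\begin{align*}
\frac{\delta_1}{b}&<1+\frac{(n-1)(2y+4)}{(y-z)(y-z+1)}\leq 1+\frac{4(n-1)(y+2z)}{y^2}\\
&\leq\Bigl(1+\frac4y\Bigr)^{n-1}=\Bigl(1-\frac4d\Bigr)^{1-n},
\end{align*}
and $\delta_n<b$ follows.

Next suppose $2g-2\geq d$. Then $d\geq 2n+4$ by \eqref{eq:cast}, and
$$\tau:=\frac{\delta_1}{\delta_0}\leq\tau_0:=1-\frac{3}{d-1}.$$
By \eqref{eq:geom} it is enough to show that
\begin{equation}\label{eq:need}
\delta_0(\tau-\tau^n)>\tfrac12(n-1)(2d-n-2).
\end{equation}

If $\tau^{n-1}<1/n$, the left side exceeds $\frac{n-1}{n}\delta_1$. So it suffices that $2\delta_1\geq n(2d-n-2)$, that is $2g\leq m(m+1)-n$, where $m=d-n-2\geq n+2$. The nonzero summands in \eqref{eq:cast} are distinct integers, at most $m$ and different from $m-1$. Hence $2g\leq m(m+1)-2(m-1)$, which is enough.

If $\tau^{n-1}\geq 1/n$, the function $x-x^n$ decreases on $[\tau,1]$, so we may replace $\tau$ by $\tau_0$ in \eqref{eq:need}. The resulting inequality is the case $t=n$ of
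\begin{equation}\label{eq:G}
d(d-1)\tau_0^t<G(t):=(d-t)(d-t-1)-d-2.
\end{equation}
Put $\nu=d/2-2\geq n$. Then $G(\nu)=(\nu+2)(\nu+3)$, and $G$ has two real roots, both larger than $\nu$. So $\log G$ is concave on $[1,\nu]$. The two sides of \eqref{eq:G} agree at $t=1$, hence it suffices to check $t=\nu$, where the inequality reads
$$\Bigl(1+\frac{3}{2\nu}\Bigr)^\nu>\frac{4\nu+6}{\nu+3}.$$
The left side increases with $\nu$, and at $\nu=2,3,6,15$ it exceeds $3,\frac{10}{3},\frac{11}{3},4$ respectively. These four numbers bound the right side from above on $[2,3]$, $[3,6]$, $[6,15]$ and $[15,\infty)$ respectively.
\end{proof}

\section{Results in large degree}\label{large}

When $g=o(d^2)$, Theorem \ref{B} follows at once from \eqref{eq:geom}. Otherwise $X$ is a divisor in a variety of bounded degree, possibly singular, and we need a better estimate for $u_2$. Put $R=K_S+3H=c_1(\mathcal N_S(-1))$. This is the pull-back of the Pl\"ucker class by the Gauss map of $S$, so it is nef, and $RH=2u_1$. By noetherian induction, the threefolds of given degree in a given projective space admit resolutions which form a bounded family.

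\begin{lemma}\label{three}
Let $\psi:\widetilde W\to W\subset\Ps^M$ vary in a bounded family of resolutions of irreducible threefolds. Every smooth irreducible surface $S\subset W$ of large degree $d$ lifts to a rational map $\iota$ from $S$ to $\widetilde W$, and
$$2u_2\geq R\cdot\iota^*(K_{\widetilde W}+4H)-O(d),$$
with constants depending only on the family. In particular, if $t\in\{2,3\}$ and $K_{\widetilde W}+tH$ is effective, then $u_2\geq(4-t)u_1-O(d)$.
\end{lemma}

\begin{proof}
Write $K=K_{\widetilde W}$, and let $\mathcal P$ be the bundle of first order principal parts of $H$ on $\widetilde W$. Choose a very ample $L$, with $L^3$ bounded, such that $L-H$, $L-K-4H$ and $(\wedge^3\mathcal P)^*\otimes L$ are spanned.

For large $d$ the surface $S$ is not contained in ${\rm Sing}(W)$. So $\iota$ exists, and it is an immersion off a finite set. The strict transform $\widetilde S$ is a component of a divisor in $|dH|$, because $S$ is cut out by cones of degree $d$. Hence $L^2\widetilde S=O(d)$.

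The normal bundle $\mathcal N_\iota$ has class $K_S-\iota^*K$. Let $\Gamma=\sum m_i\Gamma_i$ be the divisor of zeros of the map $\mathcal N_\iota\to\mathcal N_S$ induced by $d\psi$. Then $\mathcal N_\iota(\Gamma-H)$ extends to an invertible subsheaf of $\mathcal N_S(-1)$ on all of $S$. The quotient $\mathcal Q$ is torsion free and spanned, and
$$A:=c_1(\mathcal Q)=\iota^*(K+4H)-\Gamma.$$
The bundle $\mathcal Q^{**}$ is spanned off a finite set, hence nef. So $A$ is nef and $c_2(\mathcal Q)\geq c_2(\mathcal Q^{**})\geq 0$. Thus
$$2u_2=c_2(\mathcal N_S(-1))\geq A(R-A)=R\cdot\iota^*(K+4H)-R\Gamma-A^2.$$
Since $0\leq AH\leq LH\widetilde S=O(d)$, the Hodge index theorem gives $A^2=O(d)$.

It remains to bound $R\Gamma$. Let $\widetilde\Gamma_i$ be the closure of $\iota(\Gamma_i)$. For $x\in\Gamma_i$ general, the image of $d\psi$ at $\iota(x)$ is the tangent plane to $S$ at $x$. So the evaluation map $\Oc^{M+1}\to\mathcal P$ has rank $3$ there, and its third exterior power gives the Pl\"ucker coordinates of this plane. Composing with a suitable map $\wedge^3\mathcal P\to L$, we see that the Gauss map of $S$ is given on $\Gamma_i$ by sections of $L|_{\widetilde\Gamma_i}$. Hence $R\Gamma_i\leq L\widetilde\Gamma_i$. The Jacobian divisor $J\in|K+4H|$ of a general projection $\widetilde W\to\Ps^3$ does not contain $\widetilde S$, and $\iota^*J\geq\Gamma$. Therefore
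$$R\Gamma\leq\sum m_iL\widetilde\Gamma_i\leq LJ\widetilde S\leq L^2\widetilde S=O(d).$$

Finally, a divisor in $|K+tH|$ has bounded degree with respect to $H$. So for large $d$ it does not contain $\widetilde S$, and $R\cdot\iota^*(K+tH)\geq 0$.
\end{proof}

The next statement is a classical lifting argument. Much stronger results are in \cite{CC}.

\begin{lemma}\label{lift}
If the general curve section of $X$ lies on an irreducible surface of degree $s$, and $d>s^2$, then $X$ lies on an irreducible variety $Y$ of dimension $n+1$ and degree $s$.
\end{lemma}

\begin{proof}
By induction, for a general hyperplane $\Lambda$ the section $X\cap\Lambda$ lies on an irreducible $n$--fold $Y_\Lambda\subset\Lambda$ of degree $s$. As $d>s^2$, B\'ezout's theorem shows that $Y_\Lambda$ is unique, and that $Y_\Lambda\cap\Lambda'=Y_{\Lambda'}\cap\Lambda$ for a general pair $\Lambda,\Lambda'$. Let $Y\supset X$ be the variety swept out by $Y_\Lambda$ as $\Lambda$ moves in a general pencil. For general $\Lambda'$, the section $Y\cap\Lambda'$ is reduced and irreducible, and it is swept out by subvarieties of $Y_{\Lambda'}$. So it equals $Y_{\Lambda'}$, and $\deg Y=s$.
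\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose there is a sequence of counterexamples of dimension $n$ with $d\to\infty$. We pass to subsequences without mention. We may assume $(*)$ and, after a general projection, $r=2n+1$. By \eqref{eq:hart}, $u_1=O(g)$. So by \eqref{eq:gamma} we get a contradiction once we prove
\begin{equation}\label{eq:goal}
\delta_0-\delta_n=u_1+\dots+u_n\geq(n-o(1))u_1.
\end{equation}
Let $\sigma=\lim u_1/\delta_0=\lim 2g/d^2$. By \eqref{eq:cast}, $\sigma\leq 1/(n+1)$, so \eqref{eq:goal} holds if $\delta_X=0$. If $\sigma=0$, it follows from the first inequality in \eqref{eq:geom}. So we assume $\delta_X>0$ and $\sigma>0$.

By \cite{CCD}, for fixed $m$ and $s\geq m-1$, a nondegenerate irreducible curve of degree $d$ in $\Ps^m$ lying on no surface of degree less than $s$ has genus at most $d^2/(2s)+O(d)$. Hence the least degree $s$ of a surface containing $C$ is bounded, and we may take it constant. Then $s\geq n+1$ and $\sigma\leq 1/s$, so
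$$0<x:=\lim\frac{u_1}{\delta_1}=\frac{\sigma}{1-\sigma}\leq\frac{1}{s-1}.$$
By the second inequality in \eqref{eq:geom}, to obtain \eqref{eq:goal} it suffices to find $\alpha$ with
\begin{equation}\label{eq:alpha}
u_2\geq(\alpha-o(1))u_1\qquad\text{and}\qquad(1-\alpha x)^{n-1}\leq 1-(n-1)x.
\end{equation}

Let $Y$ be as in Lemma \ref{lift}, and let $W\supset S$ and $T\supset C$ be its general linear sections of dimensions $3$ and $2$. Let $p$ be the geometric genus of its general curve section, which spans a $\Ps^{n+1}$. Choose resolutions $\widetilde W$ in a bounded family. Restricting twice to a general member of $|H|$ and using Kawamata--Viehweg vanishing, we get $h^0(K_{\widetilde W}+3H)\geq p+s-1>0$. If $n=2$, then \eqref{eq:alpha} holds with $\alpha=1$ by Lemma \ref{three}. So let $n\geq 3$, and let $T'$ be the minimal resolution of the normalization of $T$.

\smallskip
\emph{Case 1: $K_{T'}+H$ is nef.} By Lemma \ref{nef} it has a nonzero section. The same then holds on every resolution of $T$, and by vanishing $K_{\widetilde W}+2H$ is effective. Lemma \ref{three} gives $u_2\geq(2-o(1))u_1$. Also $s\leq 4p+5$ by Lemma \ref{nef}, and if $s\leq 2n+1$ then $p\leq s-n-1$ by Castelnuovo's bound. In any case $3s\geq 4n-1$ (compare \cite{Re}), so $(n-1)x\leq 3/4$. Since $e^{-2z}\leq 1-z$ on $[0,3/4]$, \eqref{eq:alpha} holds with $\alpha=2$.

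\smallskip
\emph{Case 2: $K_{T'}+H$ is not nef.} No $(-1)$--curve on $T'$ has degree $0$. By the cone theorem, either $(T',H)=(\Ps^2,\Oc(2))$ or $T$ is ruled by lines. In the former case $s=4$ and $n=3$, so $Y$ has minimal degree and is a cone with vertex a line over the Veronese surface. Then $\dim{\rm Sec}(Y)=6$, against $\delta_X>0$.

So $T$ is ruled. Being neither a plane nor a quadric, it contains exactly one line through its general point. Hence, for $y\in Y$ general, the directions of the lines of $Y$ through $y$ form a subset of $\Ps^n$ which meets a general line in one point. In other words, $Y$ contains a unique $\Ps^n$ through $y$. Thus $Y$ is the birational image of a $\Ps^n$--bundle $P\subset B\times\Ps^r$ over a smooth curve $B$. For large $d$ we have $X\not\subset{\rm Sing}(Y)$, so there is an induced rational map $f$ from $X$ to $B$.

If $f$ is a morphism, its graph embeds $X$ in $P$. By \eqref{eq:div} and $s\geq n+1$,
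$$\sum_{j=2}^n(u_j-u_1)\geq\frac{n-1}{2}k(k-n-1)\geq-\frac{(n-1)(n+1)^2}{8},$$
and \eqref{eq:goal} follows.

Otherwise $B=\Ps^1$, and $f$ is given by a pencil whose base locus has dimension $n-2$ and lies in all the $\Ps^n$'s. So $Y$ is a cone with vertex of dimension $v\geq n-2$. Since
$$2n+1=\dim{\rm Sec}(X)\leq\dim{\rm Sec}(Y)\leq 2n+2-v,$$
we have $n=3$ and $v=1$. Then $W$ is a cone with vertex a point over a surface of degree $s$, and $S$ dominates this surface with degree at least $(d-1)/s$. So the general member $\Phi$ of the pencil on $S$ is a plane curve of degree $k\geq(d-1)/s$. By adjunction and the Hodge index theorem,
$$R\Phi=k^2-\Phi^2\geq k^2(1-1/d).$$
Now take for $\widetilde W$ the $\Ps^2$--bundle over $\Ps^1$ lying over $W$. These bundles form a bounded family, and $K_{\widetilde W}+3H$ is the class of $s-2$ fibres. Lemma \ref{three} gives
$$2u_2\geq 2u_1+(s-2)\frac{d^2}{s^2}-O(d)\geq\Bigl(2-\frac2s-o(1)\Bigr)2u_1.$$
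As $s\geq 4$ and $x\leq 1/3$, \eqref{eq:alpha} holds with $\alpha=3/2$.
\end{proof}

\section{The optimal uniform inequality}\label{uniform}

When $d$ is comparable with $n$, \eqref{eq:geom} is too weak to give \eqref{eq:opt}. We need two more ingredients. The first comes from inner projections, which are also used in \cite{CD}, Lemma 4.4.

\begin{lemma}\label{inner}
Under assumption $(*)$ one has
$$u_2\geq u_1+n-\frac{(u_1-n)^2}{\binom{d-n}{2}}.$$
\end{lemma}

\begin{proof}
The surface $S$ spans a $\Ps^M$ with $M\geq n+3$. Project it successively from $n$ general points. After $m$ steps we have the blow-up $S_m$ of $S$ at $m$ points, and the class $H_m$ obtained by subtracting the exceptional curves from $H$. We claim that $H_m$ is the hyperplane class of a finite morphism $S_m\to\Ps^{M-m}$, birational onto its image.

Assume this for some $m<n$. The divisor $K_{S_m}+H_m$ is the pull-back of $K_S+H$, so it is nef. Hence the image is not covered by lines, since a general such line $\ell$ would have $H_m\ell=1$ and $K_{S_m}\ell\leq-2$. So the projection from a general point is a morphism on $S_{m+1}$ which contracts no curve. It is birational by the trisecant lemma, as $M-m\geq 4$. This proves the claim.

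By \eqref{eq:u12}, the numbers $\delta_0,u_1,u_2$ attached to $(S_n,H_n)$ are $\binom{d-n}{2}$, $u_1-n$ and $u_2-2n$. Now apply Proposition \ref{lc}, $(ii)$, noting that $\delta_1^2\geq\delta_0\delta_2$ is equivalent to $u_2\geq u_1-u_1^2/\delta_0$.
\end{proof}

The second ingredient is that the $u_j$ are integers. When $\delta_X$ is large, this turns their log-concavity into a linear estimate.

\begin{lemma}\label{chord}
Let $n\geq 3$ and $0\leq V\leq U\leq u_2$, and put $\kappa=(U-V)/(n-2)$. If $\delta_n\geq(\kappa+1)^3$ and $\kappa\delta_n\geq V^2$, then
$$u_2+\dots+u_n\geq\frac{(n-1)(U+V)}{2}.$$
\end{lemma}

\begin{proof}
It suffices to show that $u_j\geq U-(j-2)\kappa$ for $2\leq j\leq n$. Suppose this fails, for the first time at $j\geq 3$. Put $w_i=u_{i-1}-u_i$ and $k=\lfloor\kappa\rfloor+1$. Then $w_j>\kappa$, so $w_j\geq k$.

The inequality $\delta_{i-1}^2\geq\delta_{i-2}\delta_i$ can be written as $u_i^2\geq w_i\delta_i$. So if $w_i\geq k$, then $u_i^2\geq k\delta_n\geq k^4$. If moreover $i<n$, Proposition \ref{lc}, $(iii)$, gives
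$$w_{i+1}\geq u_i-\frac{u_i^2}{u_i+k}=\frac{ku_i}{u_i+k}\geq\frac{k^2}{k+1}>k-1,$$
hence $w_{i+1}\geq k$. By induction $w_i\geq k>\kappa$ for $j\leq i\leq n$. It follows that $0\leq u_n<V$, and also that $u_n^2\geq k\delta_n>V^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{small}, it suffices to exclude a sequence of varieties satisfying $(*)$, with $d\to\infty$ and
\begin{equation}\label{eq:contra}
\gamma_X\leq\frac{n+1}{2}g.
\end{equation}
Since $g>0$, Theorem \ref{B} with $\epsilon=1/4$ forces $n\to\infty$.

First we show that $d=O(n)$. If not, pass to a subsequence with $d/n\to\infty$. By \eqref{eq:cast} we may assume that $\lambda=nu_1/\delta_0$ tends to some $\lambda_0\in[0,1]$. From \eqref{eq:geom} and \eqref{eq:contra} we get
$$\frac{1-e^{-\lambda}}{\lambda}(d+g-1)\leq\frac{\delta_0-\delta_n}{n}\leq d-1+\frac{n+1}{2n}g.$$
If $\lambda_0=0$, this gives $g=o(d)$, against \eqref{eq:hart}. If $\lambda_0>0$, then $g/d\to\infty$, and we obtain $(1-e^{-\lambda_0})/\lambda_0\leq 1/2$. This is false, as the left side is at least $1-1/e$.

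So $d=O(n)$, and $g=O(n)$ by \eqref{eq:cast}. Put $a=d-2n\geq 1$. By Lemma \ref{inner} there is a constant $c\geq 0$ such that
$$u_2\geq U:=d+g+n-c.$$
Put $V=a+c$. Then $\kappa=(g+3n-2c)/(n-2)$ is bounded, and positive for large $n$. We claim that $\delta_n\to\infty$ and that $\kappa\delta_n\geq V^2$ for large $n$. We use \eqref{eq:contra} in the form
$$2\delta_n\geq(n+a)(n+a-1)-(n+1)g.$$

Suppose $g\leq n+2a-3$. Then $2\delta_n\geq a^2-3a+3+n>n$. For large $n$ we have $\kappa\geq 5/2$, and hence, uniformly in $a$,
$$\kappa\delta_n\geq\tfrac54(a^2-3a+n)\geq(a+c)^2.$$

Suppose $g\geq n+2a-2$. The first two summands in \eqref{eq:cast} are $n+a-2$ and $\max\{0,a-3\}$, and they add up to less than $g$. So the third is positive, that is $a>n+4$. Thus $g\geq 3n$, and $\kappa\geq 5$ for large $n$. By \eqref{eq:cast} again, $(n+1)g\leq\frac12(a+\frac32n)^2$. So for large $n$
$$2\delta_n\geq\frac{a^2}{2}+\frac{an}{2}-\frac{n^2}{8}-n-a\geq\frac{a^2}{2},\qquad \kappa\delta_n\geq\tfrac54a^2\geq(a+c)^2.$$

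The claim is proved, so Lemma \ref{chord} applies for large $n$. Since $U+V=2d+g-n$, by \eqref{eq:gamma} we obtain
$$\gamma_X\geq g+\frac{(n-1)(g+2)}{2}>\frac{n+1}{2}g,$$
which contradicts \eqref{eq:contra}.
\end{proof}

\begin{remark}
$(i)$ For $n\geq 3$ one cannot take $\epsilon=0$ in Theorem \ref{B}. Indeed, by \eqref{eq:ex}, the divisors of bidegree $(a,2)$ in $\Ps^1\times\Ps^n$ have $\gamma_X=ng-\binom{n-1}{2}$.

$(ii)$ For every surface, Proposition \ref{lc} and \eqref{eq:gamma} give the explicit bound
$$\delta_S\leq\binom{d-2}{2}-2g-1+\frac{2(d+g-1)^2}{d(d-1)}.$$
Whether $\delta_S\leq\binom{d-2}{2}-2g$ always holds is left open. It is stated for some classes of surfaces in \cite{CD}, Remark 3.5, where the existence of surfaces attaining equality is also pointed out.
\end{remark}

\end{document}
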